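# Crepant resolution of quotients of canonical threefolds

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

We prove that a finite quotient of a Gorenstein canonical threefold has a crepant resolution, with the expected Euler number, as soon as the quotients by the abelian subgroups have one. We deduce that all volume-preserving quotients of toroidal threefolds have crepant resolutions. We also show that a crepant resolution of the threefold itself is not enough.

The subject began with string theory on orbifolds. For a finite group $G$ acting on a manifold $M$, Dixon, Harvey, Vafa and Witten [7] introduced the number

$$\chi(M,G)=\frac1{|G|}\sum_{gh=hg}\chi(M^{\langle g,h\rangle}).$$

**Conjecture I** ([7], [11]). *If $M$ is a smooth threefold and $G$ preserves a volume form, then $M/G$ has a crepant resolution with Euler number $\chi(M,G)$.*

For $M=\mathbb C^3$ and $G\subset SL(3,\mathbb C)$, this number counts the conjugacy classes of $G$. Abelian groups were treated by toric geometry ([19], [23]). The remaining groups were treated one type at a time by Markushevich [17], Ito [14] and Roan [24]. Bridgeland, King and Reid [5] later gave a uniform proof by derived categories.

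For a trihedral group, Ito divides by the diagonal subgroup, resolves the result symmetrically, and divides by the remaining group of order 3. In general a singular threefold $X$ with a group action has no symmetric crepant resolution. This already happens when the group exchanges the two small resolutions of a node, and it is the usual situation for birational automorphisms of Calabi–Yau threefolds. One is thus led to the following extension of Conjecture I.

**Question II.** *Suppose that $X$ has a crepant resolution and that $G$ preserves a volume form on $X$. When does $X/G$ have a crepant resolution?*

Freitag and Salvati Manni [9] resolved quotients of a particular nodal threefold. Ishii, Nolla and Ueda [13] constructed noncommutative crepant resolutions for certain quotients of toric threefolds. Hirano [10] showed that an *equivariant* noncommutative crepant resolution descends to the quotient.

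Throughout, $X$ is a complex quasi-projective threefold with Gorenstein canonical singularities.

**Definition.** A faithful action of a finite group $G$ on $X$ is *special* if the stabilizer of each point $x$ acts trivially on the fibre of $\omega_X$ at $x$. In this case $X\to X/G$ is étale in codimension one, and $X/G$ is again Gorenstein and canonical.

**Definition.** A *crepant resolution* of $X$ is a proper birational morphism $f:Y\to X$ from a smooth algebraic space with $K_Y=f^*K_X$. We do not require $f$ to be projective.

**Definition.** $X$ is *toroidal* if it is locally analytically isomorphic to toric varieties. A group acting on $X$ need not respect these charts.

To define the Euler number, take a $G$-equivariant projective resolution $\rho:W\to X$ with

$$K_W=\rho^*K_X+\sum_j a_jD_j,$$

where $\bigcup D_j$ is a $G$-stable simple normal crossing divisor. After blowing up its triple points and double curves, we may assume that an element fixing a point of $D_j$ preserves $D_j$. Let $D_J^\circ$ be the set of points lying on $D_j$ exactly for $j\in J$. Following Batyrev [4], put

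$$\chi(X,G)=\frac1{|G|}\sum_{gh=hg}\ \sum_J\frac{\chi(D_J^\circ\cap W^{\langle g,h\rangle})}{\prod_{j\in J}(a_j+1)}.$$

For smooth $X$ we may take $W=X$, and we recover the number above.

**Theorem 1.1 (Main Theorem).** *Let $G$ act specially on $X$. Suppose that $X/A$ has a crepant resolution for every abelian subgroup $A\subset G$ generated by at most two elements. Then $X/G$ has a crepant resolution $Y$, and*
$$\chi(Y)=\chi(X,G).$$

**Theorem 1.2.** *If $X$ is toroidal, then for every special action of a finite group $G$ the quotient $X/G$ has a crepant resolution with Euler number $\chi(X,G)$.*

This covers all special quotients of Gorenstein toric threefolds and of nodal threefolds. The smooth case is Conjecture I. The proof does not assume that case, and it uses neither a list of groups nor derived categories.

The hypothesis of Theorem 1.1 cannot be replaced by the existence of a crepant resolution of $X$ alone.

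**Theorem 1.3.**

1. *Let $(P,p)$ be any singular, analytically $\mathbb Q$-factorial, Gorenstein terminal threefold point. There are a threefold $X$ with a small resolution and a special action of a cyclic group $G$ such that $(P,p)$ occurs on a minimal model over $X/G$. In particular, $X/G$ has no crepant resolution.*
2. *There is a smooth projective Calabi–Yau threefold with a volume-preserving birational involution whose quotient is not birational to any smooth proper threefold with trivial canonical bundle.*

The results have two limits. First, we do not prove that the resolutions are projective, as [5] does for smooth $X$. Second, the method gives nothing in dimension four: the numerical criterion of §2 fails for $\mathbb C^4/\{\pm1\}$, which has polynomial stringy $E$-function and no crepant resolution.

The plan is as follows. In §2 we attach to $X$ an integer $\delta(X)\ge0$ which vanishes exactly when a crepant resolution exists. In §3 we express $\delta(X/G)$ through abelian subgroups and prove the Main Theorem. Theorem 1.2 is proved in §4, and Theorem 1.3 in §5.

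## §2. Some properties of terminal points

For a variety $S$, let
$$E(S)=\sum_{i,k}(-1)^i\dim \operatorname{gr}^W_kH^i_c(S)\,u^k$$
be its virtual Poincaré polynomial, and put $q=u^2$.

**Definition** ([3]). With a resolution as in §1, the *stringy $E$-function* is

$$E_{st}(X)=\sum_J E(D_J^\circ)\prod_{j\in J}\frac{q-1}{q^{a_j+1}-1}\in\mathbb Q(u).$$

This is Batyrev's function with its two variables set equal. We use two of its properties from [3].

- **(a)** It is independent of the resolution. Hence it is unchanged by proper crepant birational morphisms, and it equals $E(X)$ when $X$ is smooth. This holds for separated algebraic spaces too, because weak factorization does [1].
- **(b)** If $X$ is a projective threefold, then $E_{st}(X;u)=u^6E_{st}(X;u^{-1})$.

**Definition.** For $f\in\mathbb C(u)$, let $\delta(f)$ be the coefficient of $u^2$ in the Laurent expansion of $f$ at $\infty$, minus the coefficient of $u^2$ in its expansion at $0$. Put $\delta(X)=\delta(E_{st}(X))$.

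The map $\delta$ is linear and vanishes on polynomials.

For projective $X$, the number $\delta(X)$ is the difference $h^{2,2}_{st}-h^{1,1}_{st}$. Olano [20] studied it by means of analytic $\mathbb Q$-factorializations, and this section follows his idea. For A-D-E singularities, Schepers [25] determined when $E_{st}$ is a polynomial. We need the case $\delta=0$ for non-compact $X$, so we give the argument.

**Remark 2.1.** By Reid [22], $X$ has a projective crepant partial resolution with Gorenstein terminal singularities. These are isolated cDV points, and in particular hypersurface singularities. By Kawamata [15, §4], each has a small analytic modification whose points are analytically $\mathbb Q$-factorial. By Artin [2], the result of these modifications is an algebraic space.

Thus there is a proper crepant birational morphism $Z\to X$ such that $Z$ is terminal and analytically $\mathbb Q$-factorial. We call any such $Z$ a *factorial model* of $X$.

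Let $p$ be a singular point of $Z$. Resolve it without changing its complement, so that the fibre is a simple normal crossing divisor $\bigcup D_j$. All $a_j$ are at least 1. Put

$$e_p=-1+\sum_{J\neq\emptyset}E(D_J^\circ)\prod_{j\in J}\frac{q-1}{q^{a_j+1}-1},\qquad N_p=\#\{j:a_j=1\}.$$

**Proposition 2.2.** *We have $\delta(e_p)=N_p\ge1$.*

**Proof.** By Markushevich [18], some divisor with centre $p$ has discrepancy 1. A divisor over $p$ which is exceptional over the resolution has discrepancy at least 2. Hence $N_p\ge1$.

The term of $e_p$ indexed by $J$ has degree at most $2(3-|J|)-2\sum_{j\in J}a_j$ in $u$. This is at most $0$ unless $J=\{j\}$ and $a_j=1$. In that case the term is $u^2+O(u)$ at infinity. Therefore

$$e_p=N_pu^2+O(u)\qquad(u\to\infty).\tag{2.1}$$

Let $L$ be the link of $p$. It is a simply connected closed 5-manifold, because $p$ is an isolated hypersurface singularity. Since $p$ is rational, $H^2(L,\mathbb Z)$ is its analytic local class group [8], which is finite by assumption. So $L$ is a rational homology sphere.

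Choose a projective threefold $V$ whose only singular point is isomorphic to $p$. Then $V$ is a rational homology manifold, and Poincaré duality gives $E(V;u)=u^6E(V;u^{-1})$. We also have $E_{st}(V)=E(V)+e_p$. By (b),

$$e_p(u)=u^6e_p(u^{-1}).$$

Together with (2.1), this gives $e_p=O(u^4)$ at $u=0$. Hence $\delta(e_p)=N_p$. ∎

**Proposition 2.3.** *For every factorial model $Z$ of $X$,*
$$\delta(X)=\sum_{p\in\operatorname{Sing}Z}N_p.$$
*Consequently $X$ has a crepant resolution if and only if $\delta(X)=0$, and in that case every factorial model is smooth.*

**Proof.** By (a), $E_{st}(X)=E(Z)+\sum_pe_p$. Apply $\delta$ and use Proposition 2.2. The last assertions follow because a crepant resolution is the same thing as a smooth factorial model. ∎

## §3. Abelian subgroups of $G$

Let $G$ act specially on $X$, and fix $W$ as in §1. The same $W$ serves for every subgroup of $G$.

Let $g\in G$ and $w\in W^g$. Choose local coordinates $z_1,z_2,z_3$ at $w$ such that each $D_j$ through $w$ is a coordinate hyperplane and $g$ acts diagonally, with eigenvalues $e^{2\pi i\alpha_k}$, where $0\le\alpha_k<1$. Let $b_k$ be the coefficient of $\{z_k=0\}$ in $\sum a_jD_j$. Put

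$$\varphi_g(w)=\prod_{k=1}^3q^{(b_k+1)\alpha_k}\,\frac{q-1}{q^{b_k+1}-1}.$$

A local generator of $\omega_X$ pulls back to a unit times $z_1^{b_1}z_2^{b_2}z_3^{b_3}\,dz_1\wedge dz_2\wedge dz_3$. Since the action is special, $\sum(b_k+1)\alpha_k$ is an integer. Thus $\varphi_g$ is a constructible function $W^g\to\mathbb Q(u)$, invariant under the centralizer of $g$. Write $W^g_\varphi$ for the set on which it takes the value $\varphi$.

We use the motivic McKay correspondence for pairs, due to Batyrev [4] and Yasuda [28]. For every subgroup $H\subset G$, it states that

$$E_{st}(X/H)=\sum_{[g]}\ \sum_\varphi E\bigl(W^g_\varphi/C_H(g)\bigr)\,\varphi,\tag{3.1}$$

where $[g]$ runs over the conjugacy classes of $H$.

For an automorphism $h$ of $S$ of finite order, define $E(S;h)$ like $E(S)$, with dimensions replaced by traces of $h$. For commuting $g,h\in G$, put

$$E(g,h)=\sum_\varphi E(W^g_\varphi;h)\,\varphi\in\mathbb C(u).$$

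This function depends on $g$ and $h$, and not on a subgroup containing them.

**Proposition 3.1.** *For every subgroup $H\subset G$,*
$$|H|\,E_{st}(X/H)=\sum_{g,h\in H,\ gh=hg}E(g,h).$$
*The value of $E_{st}(X/H)$ at $u=1$ is $\chi(X,H)$.*

**Proof.** For a finite group $C$ acting on $S$, we have $H_c^*(S/C)=H_c^*(S)^C$, compatibly with weights. Hence $E(S/C)=|C|^{-1}\sum_{h\in C}E(S;h)$. Substitute this in (3.1). Since the class of $g$ has $|H|/|C_H(g)|$ elements, we obtain the first formula.

At $u=1$, the Lefschetz formula for automorphisms of finite order gives $E(S;h)=\chi(S^h)$. On $D_J^\circ\cap W^g$, the value of $\varphi_g$ at $u=1$ is $\prod_{j\in J}(a_j+1)^{-1}$. This gives the second assertion. ∎

Let $\mathcal A$ be the set of abelian subgroups of $G$ generated by at most two elements. It is closed under passing to subgroups. Let $\mu$ be its Möbius function with respect to inclusion. The next step is a form of Artin induction for commuting pairs, as in [12].

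**Proposition 3.2.**
$$\delta(X/G)=\frac1{|G|}\sum_{A\in\mathcal A}\ \sum_{B\subset A}\mu(B,A)\,|B|\,\delta(X/B).$$

**Proof.** For $A\in\mathcal A$, let $d(A)$ be the sum of $\delta(E(g,h))$ over all pairs with $\langle g,h\rangle=A$. By Proposition 3.1,

$$|H|\,\delta(X/H)=\sum_{A\in\mathcal A,\ A\subset H}d(A)\tag{3.2}$$

for every subgroup $H$. Möbius inversion of (3.2), with $H$ ranging over $\mathcal A$, gives

$$d(A)=\sum_{B\subset A}\mu(B,A)\,|B|\,\delta(X/B).$$

Now take $H=G$ in (3.2). ∎

**Proof of Theorem 1.1.** By hypothesis and Proposition 2.3, $\delta(X/B)=0$ for all $B\in\mathcal A$. Proposition 3.2 gives $\delta(X/G)=0$. By Proposition 2.3 again, $X/G$ has a crepant resolution $Y$. Finally $E(Y)=E_{st}(X/G)$, and evaluation at $u=1$ gives $\chi(Y)=\chi(X,G)$. ∎

## §4. Crepant resolution of toroidal quotients

By Theorem 1.1, Theorem 1.2 follows from the abelian case.

**Proposition 4.1.** *If a finite abelian group $A$ acts specially on a toroidal $X$, then $X/A$ has a crepant resolution.*

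As in Ito's construction [14], we divide by one subgroup at a time. A symmetric resolution may not exist at the intermediate stages, so we use a symmetric model with nodes.

**Claim I.** *There is an $A$-equivariant projective crepant birational morphism $X'\to X$ such that all singular points of $X'$ are nodes.*

**Proof.** Take an equivariant resolution and run the equivariant minimal model program over $X$ ([16], [21]). The result $X'$ is terminal, and it is crepant because $X$ is canonical. It remains to identify its singularities.

Near a given point, identify $X$ with a small contractible Stein neighbourhood $U$ of the fixed point of an affine Gorenstein toric threefold $X_\sigma$. The cone $\sigma$ is the cone over a lattice polygon. A coherent triangulation using all its lattice points gives a projective toric crepant resolution $f:T\to X_\sigma$.

Over $U$, both $T$ and $X'$ are terminal and crepant. They therefore extract the same divisors and are isomorphic in codimension one. Let $H$ be the transform on $T_U$ of a relatively ample divisor on $X'_U$. Then

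$$X'_U=\operatorname{Proj}_U\bigoplus_{k\ge0}f_*\mathcal O(kH).$$

The singularities are rational, so for suitable $U$ we have $\operatorname{Pic}T_U=H^2(T_U,\mathbb Z)=H^2(T,\mathbb Z)$. This group is generated by toric divisors. Hence we may take $H$ to be toric, and $X'_U$ is the restriction of a toric modification.

Since $X'$ is terminal, the cells of the corresponding subdivision contain no lattice points other than their vertices. Such a polygon is a unimodular triangle or a unit parallelogram. These give a smooth point and a node respectively. ∎

**Claim II.** *Suppose that $X'$ has only nodes and that a group $C=\langle g\rangle$ of prime order acts specially on it. Then $X'/C$ is toroidal.*

**Proof.** Only fixed points need attention. At a smooth fixed point the action can be diagonalized, and the quotient is toric.

At a fixed node, embed the germ equivariantly in its Zariski tangent space $\mathbb C^4$, with a semi-invariant equation. By the equivariant Morse lemma, we may assume that $g$ is linear and that the equation is a nondegenerate quadratic form $Q$, with $g^*Q=\lambda Q$.

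The volume form is the residue of $dx_1\wedge\dots\wedge dx_4/Q$. Since the action is special, $\det g=\lambda$. Comparing discriminants gives $(\det g)^2=\lambda^4$. Hence $\lambda=\pm1$.

Suppose $\lambda=-1$. Then $g$ has order 2. Both of its eigenspaces are isotropic for $Q$, so both have dimension 2. This gives $\det g=1$, a contradiction.

Therefore $g\in SO(Q)$, and $g$ lies in a maximal torus. In suitable coordinates, $Q=x_1x_2-x_3x_4$ and $g$ is diagonal. So $g$ belongs to the three-dimensional torus of the node, and the quotient is toric. ∎

**Proof of Proposition 4.1.** We use induction on $|A|$. Take $X'$ as in Claim I. The action on $X'$ is special, because $\omega_{X'}$ is the pull-back of $\omega_X$.

If $A$ is trivial, choose a small resolution of each node.

Otherwise, choose $C\subset A$ of prime order. By Claim II, $X'/C$ is toroidal, and $A/C$ acts specially on it. By induction, $(X'/C)/(A/C)=X'/A$ has a crepant resolution. Its composite with the crepant morphism $X'/A\to X/A$ is the required resolution. ∎

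This proves Theorem 1.2.

**Example 4.2.** Let $X\subset\mathbb C^4$ be the cone over a smooth quadric surface $S$, and let a finite group $G\subset GL(4,\mathbb C)$ act specially on $X$. It may exchange the two rulings.

Take for $W$ the blow-up of the vertex. Its exceptional divisor is $S$, with discrepancy 1. The fixed loci in $W\setminus S$ carry free $\mathbb C^*$-actions and contribute nothing to the Euler number. Hence $X/G$ has a crepant resolution $Y$ with

$$\chi(Y)=\frac1{2|G|}\sum_{gh=hg}\chi(S^{\langle g,h\rangle}).$$

## §5. Quotients with no crepant resolution

We first recall the simultaneous resolution of Du Val singularities [6].

A Du Val equation $F_0(x,y,z)$ is homogeneous of some degree $h$ for positive integer weights $a,b,c$ with

$$a+b+c=h+1.$$

For $xy+z^{n+1}$, we take the weights $(1,n,1)$. The versal deformation is $F_0+\sum u_im_i$, where the $m_i$ are monomials. The parameter $u_i$ has weight $d_i=h-\operatorname{wt}(m_i)>0$.

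Let $\mathfrak h$ be the Cartan algebra of the corresponding type. There are basic Weyl group invariants $p_i$ on $\mathfrak h$, homogeneous of degree $d_i$, such that the family obtained by the base change $u_i=p_i$ has a simultaneous resolution.

**Proof of Theorem 1.3 (1).** The germ $(P,p)$ is an isolated cDV point. By versality and finite determinacy, it is given by

$$F=F_0(x,y,z)+\sum u_i(t)\,m_i(x,y,z)=0,$$

where the $u_i$ are polynomials vanishing at $0$. The general fibre of $t$ is smooth. Remove the finitely many nonzero values of $t$ with singular fibre, and let $P$ denote the remaining hypersurface. Its only singular point is $p$.

By Puiseux's theorem, there are $N\ge2$ and a holomorphic germ $\phi(s)\in\mathfrak h$ with $u_i(s^N)=p_i(\phi(s))$. Define $X$, over the corresponding open subset of the $s$-line, by

$$\widetilde F=F_0(\xi,\eta,\zeta)+\sum s^{(N-1)d_i}u_i(s^N)\,m_i(\xi,\eta,\zeta)=0.$$

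The substitution

$$\xi=s^{(N-1)a}x,\qquad\eta=s^{(N-1)b}y,\qquad\zeta=s^{(N-1)c}z,\qquad t=s^N\tag{5.1}$$

gives $\widetilde F=s^{(N-1)h}F$. So the fibres of $X$ over $s\ne0$ are smooth, and the origin is the only singular point of $X$. Near $s=0$, the family $X$ is pulled back from $\mathfrak h$ along $s\mapsto s^{N-1}\phi(s)$. The simultaneous resolution therefore gives a small resolution of $X$.

Let $\varepsilon\in G=\mu_N$ act by

$$(\xi,\eta,\zeta,s)\longmapsto(\varepsilon^{-a}\xi,\ \varepsilon^{-b}\eta,\ \varepsilon^{-c}\zeta,\ \varepsilon s).$$

It multiplies $\widetilde F$ by $\varepsilon^{-h}$. It multiplies the volume form

$$\Omega=\operatorname{Res}\frac{d\xi\wedge d\eta\wedge d\zeta\wedge ds}{\widetilde F}$$

by $\varepsilon^{-a-b-c+1+h}=1$. Thus the action is special.

Under (5.1), every invariant monomial in $\xi,\eta,\zeta,s$ becomes a monomial in $x,y,z,t$ with nonnegative exponents. This defines a morphism $P\to X/G$, which is an isomorphism over $t\neq0$. It pulls $\Omega$ back to

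$$\operatorname{Res}\frac{s^{N-1}\,dx\wedge dy\wedge dz\wedge ds}{F}=\frac1N\operatorname{Res}\frac{dx\wedge dy\wedge dz\wedge dt}{F},$$

which generates $\omega_P$.

Embed $P$ as an open subset of a threefold $\overline P$ which is projective over $X/G$ and smooth outside $p$. The relative canonical divisor $R$ of $\overline P$ is effective, exceptional and disjoint from $P$.

Run the minimal model program over $X/G$. Every contracted curve has negative intersection with the transform of $R$, so it lies in the support of that transform. Hence no step changes $P$. The program ends with a crepant terminal model containing $P$ as an open subset.

Passing to a factorial model does not change $p$. By Proposition 2.3, $\delta(X/G)\ge N_p\ge1$, and $X/G$ has no crepant resolution. ∎

**Corollary 5.1.** *The ring $R=\mathbb C[x,y,z,s]/(xy-z^2+s^8)$ has a noncommutative crepant resolution. Its ring of invariants under $-1$ is Gorenstein and has none.*

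**Proof.** This is the construction above for $xy=z^2-t^3$ and $N=2$. Blowing up the ideal $(x,z-s^4)$ gives a projective small resolution of $\operatorname{Spec}R$, so $R$ has a noncommutative crepant resolution by [26]. In dimension three, a noncommutative crepant resolution yields a crepant resolution [27], and we have shown that the quotient has none. ∎

Thus the equivariance hypothesis in Hirano's descent theorem [10] cannot be dropped, even when both rings are three-dimensional and Gorenstein.

**Proof of Theorem 1.3 (2).** Let $A,B\in\mathbb C[x_1,x_2,x_3]$ define smooth quartic curves meeting transversally. Let $X\subset\mathbb P(1,1,1,1,4)$ be the double octic

$$y^2=x_0^8+AB.$$

It has trivial canonical sheaf and $H^1(\mathcal O_X)=0$. Its singular points are the 16 points $y=x_0=A=B=0$. Each has local equation

$$ab=y^2-s^8.$$

Blowing up the Weil divisor $y-x_0^4=A=0$ gives a projective small resolution $M$, which is a Calabi–Yau threefold. The involution

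$$\iota:(x_0,y)\mapsto(-x_0,-y)$$

preserves the volume form of $X$ and acts birationally on $M$.

At a singular point, $\iota$ fixes $a,b$ and changes the signs of $y,s$. The minimal resolution of $\mathbb C^2_{y,s}/\{\pm1\}$ induces a crepant partial resolution of $X/\iota$.

- In the chart $e=y^2$, $v=s/y$, its equation is $ab=e(1-e^3v^8)$. This is smooth along $e=0$.
- In the chart $e=s^2$, $v=y/s$, its equation is $ab=e(v^2-e^3)$.

In the second chart, the small blow-up of the ideal $(a,e)$ leaves a single singular point,

$$a'b=v^2-e^3.$$

This point is terminal. It is analytically factorial because $v^2-e^3$ is irreducible. By Proposition 2.3, $\delta(X/\iota)>0$.

Suppose that $Y$ is a smooth proper threefold with trivial canonical bundle which is birational to $X/\iota$. On a common resolution, the two relative canonical divisors coincide, since both are the divisor of the holomorphic 3-form. Hence $E_{st}(X/\iota)=E(Y)$ is a polynomial. This gives $\delta(X/\iota)=0$, a contradiction. ∎
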